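# On the complexity of τ-tilting finiteness and silting-discreteness of string and gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to decide two finiteness conditions. First, we prove that τ-tilting finiteness of string algebras is coNP-complete, even for quadratic algebras with radical cube zero and global dimension at most two. Second, we prove that counting the bricks of a representation-finite quadratic string algebra is #P-complete. Third, we show that silting-discreteness of graded gentle algebras is coNP-complete, although it can be decided in polynomial time for ungraded gentle algebras.

## 1. Introduction

Finiteness conditions on module categories and derived categories are most useful when they can be read off from a quiver with relations. The model case is representation-finiteness of string algebras, which amounts to the absence of bands [BR] and can be tested in polynomial time. Two more recent conditions are τ-tilting finiteness [AIR, DIJ], which says that there are finitely many bricks, and silting-discreteness [Ai], its counterpart for triangulated categories.

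Criteria for τ-tilting finiteness are known in many cases. Adachi [Ad] gave one for algebras with radical square zero. A gentle algebra is τ-tilting finite exactly when it has no band [Pl], and the same holds for skew-gentle algebras [CJSW, Theorem 1.1]. In both classes the test is a search for an oriented cycle in a graph.

For string algebras, τ-tilting finiteness means that no band module is a brick [STV]. Mousavand [Mo] and Mousavand–Paquette [MP1] studied the minimal obstructions, and [MP1] reduces the problem to bands of length at most twice the number of vertices. This leaves exponentially many candidates. It is natural to ask for an efficient criterion, as in the gentle case. Our first main result shows that there is none unless P = NP.

**Theorem 1.1** (Theorem 3.7). *Deciding whether a string algebra is τ-tilting finite is coNP-complete. The problem remains coNP-hard for representation-infinite quadratic string algebras whose quiver has no path of length three.*

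*For algebras with $n$ vertices, the problem can be solved in time $4^n$ times a polynomial in the input size. Under the Exponential Time Hypothesis, $4^n$ cannot be replaced by $2^{o(n)}$.*

The hard instances are triangular, have radical cube zero, and have global dimension at most two. The theorem also limits the possible criteria: unless NP = coNP, τ-tilting finiteness has no certificates of polynomial size that can be checked in polynomial time. We are not aware of an earlier complexity lower bound for this problem.

To prove Theorem 1.1, we build a gentle algebra whose bands follow the closed walks in a given directed graph. We then identify certain sources with certain sinks. This does not change the bands, but a brick cannot use both halves of an identified vertex. The problem becomes that of finding a cycle which avoids forbidden pairs, a variant of a problem of Gabow, Maheshwari and Osterweil [GMO]. The behaviour of bricks at such vertices already appears in [Ad, Ao, Mo]. Here we use it to encode arbitrary formulas.

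The same construction applies to enumeration.

**Theorem 1.2** (Theorem 4.2). *Counting the bricks, or equivalently the indecomposable τ-rigid modules, of a representation-finite quadratic string algebra is #P-complete under polynomial-time Turing reductions.*

By contrast, all indecomposable modules of such an algebra can be counted in polynomial time.

For graded gentle algebras, Chang, Jin, Schroll and Wang [CJSW] characterized silting-discreteness by the genus and the winding numbers of the associated surface. Our last result is a short consequence of their theorem.

**Theorem 1.3** (Theorem 5.2). *Deciding silting-discreteness of homologically smooth and proper graded gentle algebras, with degrees written in binary, is coNP-complete. If the degrees are written in unary, and in particular for ungraded algebras, the problem can be solved in polynomial time.*

These results settle the complexity for the stated classes only. We do not settle whether either condition is decidable for arbitrary finite-dimensional algebras; see Remark 5.3.

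Section 2 collects the results that we use. Section 3 proves Theorem 1.1, treating the upper and lower bounds separately. Sections 4 and 5 prove Theorems 1.2 and 1.3.

## 2. Preliminaries

Throughout, $\Bbbk$ is a fixed algebraically closed field. Modules are finite-dimensional right modules, and paths are composed from left to right. We view a module $M$ as a representation, with a linear map $M_\alpha\colon M_x\to M_y$ for each arrow $\alpha\colon x\to y$.

### 2.1. τ-tilting finiteness

A module $M$ is *τ-rigid* if $\operatorname{Hom}_A(M,\tau M)=0$, and it is a *brick* if $\operatorname{End}_A(M)=\Bbbk$. An algebra is *τ-tilting finite* if it has finitely many indecomposable τ-rigid modules up to isomorphism.

**Proposition 2.1** ([DIJ]). *A finite-dimensional algebra is τ-tilting finite if and only if it has finitely many bricks up to isomorphism. In that case the bricks are in bijection with the indecomposable τ-rigid modules.*

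We will use the following elementary source of bricks. Suppose that $\dim M_x\le1$ for all $x$, and that the arrows acting non-trivially connect the support of $M$. An endomorphism of $M$ is a scalar at each vertex, and these scalars agree along the connecting arrows. Hence $M$ is a brick.

### 2.2. String algebras

A finite-dimensional algebra $A=\Bbbk Q/I$ is a *string algebra* if:

1. $I$ is generated by paths of length at least two;
2. at most two arrows start, and at most two arrows end, at each vertex;
3. for each arrow $\beta$, there is at most one arrow $\alpha$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\beta\gamma\notin I$.

It is *quadratic* if $I$ is generated by paths of length two. A quadratic string algebra is *gentle* if, in addition, each arrow is the first arrow of at most one relation and the last arrow of at most one relation.

A *letter* is an arrow or its formal inverse. A *string* is a walk in which no letter is followed by its inverse, and which contains no path of $I$ or inverse of such a path. A *band* is a closed string of positive length, not a proper power, all of whose powers are strings.

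A string $w$ defines a module $M(w)$. A band $b$ defines modules $M(b,\lambda,r)$ for $\lambda\in\Bbbk^\times$ and $r\geq1$, of dimension $r$ times the length of $b$. For fixed $b$, these are pairwise non-isomorphic.

**Theorem 2.2** ([BR, CB, Kr]). *Let $A$ be a string algebra.*

1. *The indecomposable $A$-modules are the string modules and the band modules. The algebra is representation-finite if and only if it has no band.*
2. *The module $M(b,\lambda,r)$ is not a brick if $r\ge2$.*
3. *The dimensions of $\operatorname{End}_A M(w)$ and $\operatorname{End}_A M(b,\lambda,1)$ depend only on $w$ and $b$. They do not depend on $\lambda$ or on the field.*

String algebras are biserial, so the following theorem applies to them.

**Theorem 2.3** ([MP1]). *A biserial algebra with $n$ simple modules has infinitely many bricks if and only if it has infinitely many bricks of length $d$ for some $2\le d\le2n$.*

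### 2.3. Silting-discreteness and graded gentle algebras

An object $P$ of a triangulated category is *silting* if it generates the category as a thick subcategory and $\operatorname{Hom}(P,P[i])=0$ for all $i>0$. Write $P\ge P'$ if $\operatorname{Hom}(P,P'[i])=0$ for all $i>0$. A category with silting objects is *silting-discrete* if every interval of basic silting objects in this order is finite.

A *graded gentle algebra* is a gentle algebra with an integer degree $|\alpha|$ for each arrow, regarded as a dg algebra with zero differential. We assume that it is connected, homologically smooth and proper. It determines a surface with boundary, equipped with a line field [LP].

The invariants of this surface can be computed as follows [AG, LP]. A *permitted thread* is a maximal nonzero path. A *forbidden thread* is a maximal path in which any two consecutive arrows form a relation. Trivial threads are added so that the threads of each kind meet every vertex exactly twice.

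The threads arrange themselves into cycles $p_1,f_1,\dots,p_s,f_s$, alternately permitted and forbidden. Here $p_i$ and $f_i$ end at the same vertex, while $f_i$ and $p_{i+1}$ start at the same vertex. When both threads are non-trivial, they use different arrows at that vertex. These cycles correspond to the boundary components, and the winding number of a component $\partial$ is

$$
\omega(\partial)=\sum_i\bigl(1-|p_i|\bigr)-\sum_i\bigl(\operatorname{length}(f_i)-|f_i|\bigr). \tag{2.1}
$$

If the surface has genus $g$ and $b$ boundary components, then

$$
2-2g-b=|Q_0|-|Q_1|,\qquad \sum_\partial\bigl(\omega(\partial)+2\bigr)=4-4g. \tag{2.2}
$$

**Theorem 2.4** ([CJSW, Theorem 1.2]). *Put $m_\partial=\omega(\partial)+2$. The perfect derived category $\operatorname{per}A$ is silting-discrete if and only if $g=0$ and there is no set $J$ of boundary components with $\sum_{\partial\in J}m_\partial=2$.*

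### 2.4. Decision problems

An algebra is given by its quiver and a list of paths generating its ideal. In the graded case the degrees of the arrows are also given. The answers below do not depend on $\Bbbk$.

We use three standard facts.

- 3-SAT and SUBSET SUM are NP-complete [GJ].
- Counting the independent sets of a graph is #P-complete [PB].
- The Exponential Time Hypothesis implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ [IPZ].

## 3. τ-tilting finiteness of string algebras

### 3.1. The upper bound

**Proposition 3.1.** *Deciding τ-tilting finiteness of string algebras belongs to coNP. For algebras with $n$ vertices, it can be done in time $4^n$ times a polynomial in the input size.*

*Proof.* There are finitely many string modules in each dimension. By Proposition 2.1 and Theorems 2.2 and 2.3, the algebra is therefore τ-tilting infinite if and only if it has a band $b$ of length at most $2n$ such that $M(b,1,1)$ is a brick.

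One can check in polynomial time whether a given word is a band. By Theorem 2.2(3), the brick condition can be checked over $\mathbb Q$, by solving a linear system with at most $4n^2$ unknowns. Thus $b$ is a polynomial certificate for τ-tilting infiniteness.

In a string, each letter can be followed by at most one arrow and at most one inverse arrow. Hence there are $O(n4^n)$ strings of length at most $2n$, and we can test them all. ∎

### 3.2. The algebra of a track

Call a vertex $x$ of a bound quiver a *node* if there is no loop at $x$, and $\alpha\beta=0$ whenever $\alpha$ ends at $x$ and $\beta$ starts at $x$. The following observation is well known; compare [Ad, Mo].

**Lemma 3.2.** *Let $x$ be a node and $M$ a brick. Then all arrows ending at $x$ act as zero on $M$, or all arrows starting at $x$ act as zero on $M$.*

*Proof.* Suppose that neither alternative holds. Let $U\subseteq M_x$ be the sum of the images of the incoming arrows. Then $U\neq0$, and every outgoing arrow annihilates $U$. Hence the simple module $S_x$ embeds in $M$.

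Some outgoing arrow is nonzero on $M_x$, so $U\neq M_x$. Hence $S_x$ is also a quotient of $M$. The composite $M\to S_x\to M$ has rank one. Since $\dim M\geq2$, it is not a scalar, a contradiction. ∎

**Definition 3.3.** A *track* $(D,\mathcal P)$ consists of the following data.

- A finite directed graph $D$ without loops, possibly with parallel edges, in which every vertex has in-degree and out-degree equal to one of
$$(0,1),\quad(1,0),\quad(1,1),\quad(1,2),\quad(2,1).$$
- A set $\mathcal P$ of pairs of distinct edges, called *forbidden pairs*.

A directed path or cycle is *free* if it does not contain both members of any forbidden pair.

We call a vertex of degree three a *switch*. Its *trunk* is its only incoming edge in type $(1,2)$, and its only outgoing edge in type $(2,1)$. We name the other two edges its *left branch* and *right branch*, in an arbitrary order.

We associate an algebra $A(D,\mathcal P)$ to a track in two steps.

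**Step 1.** Replace each edge $e$ by a line $L_e$ of at least two arrows with alternating orientations. Thus every interior vertex of $L_e$ is a source or a sink. At an endpoint $w$ of $e$, the arrow of $L_e$ points away from $w$ if $w$ is a switch with left branch $e$. In every other case it points towards $w$.

For each forbidden pair $\{e,f\}$, order its members arbitrarily, and reserve an interior source of $L_e$ and an interior sink of $L_f$. Choose the reserved vertices on each line at distance at least two from one another and from its endpoints. If $e$ belongs to $p_e$ pairs, all these requirements can be met with a line of length at most $3p_e+3$.

At a switch $w$ there are now three arrows:

- an arrow $a_w$ ending at $w$, on the trunk;
- an arrow $c_w$ ending at $w$, on the right branch;
- an arrow $b_w$ starting at $w$, on the left branch.

Impose the relation $c_wb_w=0$. The resulting algebra is gentle.

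**Step 2.** For each forbidden pair, identify its two reserved vertices. Declare the four paths of length two through the resulting vertex to be zero, so that this vertex is a node. The result is $A(D,\mathcal P)$.

The construction takes polynomial time. If $D$ has vertex set $V$ and edge set $E$, the algebra has at most

$$
|V|+2|E|+6|\mathcal P| \tag{3.1}
$$

vertices.

**Lemma 3.4.** *Let $A=A(D,\mathcal P)$.*

1. *The algebra $A$ is a quadratic string algebra, and its quiver has no path of length three. In particular, $\operatorname{rad}^3A=0$ and $\operatorname{gldim}A\le2$.*
2. *A string of positive length runs along the lines $L_e$ either always in the direction of $D$ or always against it. Conversely, every directed walk in $D$ gives a string.*
3. *The algebra $A$ is representation-infinite if and only if $D$ has a directed cycle.*

*Proof.* (1) Every vertex has at most two incoming and two outgoing arrows. The only nonzero paths of length two are the paths $a_wb_w$. Hence $A$ is a quadratic string algebra.

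The only vertices which are neither sources nor sinks are the switches and the identified vertices. No two of these are adjacent, so there is no path of length three. The bound on the global dimension follows because, for a quiver without oriented cycles, the projective dimension of $S_x$ is at most the length of a longest path starting at $x$.

(2) At an identified vertex, the relations prevent a string from passing between an incoming and an outgoing arrow. The two incoming arrows belong to one line, and the two outgoing arrows belong to the other. Thus a string stays on its line. It cannot turn back within a line, since no letter is followed by its inverse.

At a switch, the relation $c_wb_w=0$ prevents passage between the two branches in either direction. Passage between the trunk and either branch is allowed. Consequently, the allowed passages at every vertex of $D$ are exactly those between an incoming edge and an outgoing edge of $D$. All relations have length two, so both assertions follow.

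(3) By (2), a band gives a closed directed walk in $D$, up to reversal, and a directed cycle gives a band. Apply Theorem 2.2(1). ∎

The forbidden pairs have no effect on the bands. They do affect the bricks.

**Proposition 3.5.** *The algebra $A=A(D,\mathcal P)$ is τ-tilting infinite if and only if $D$ has a free directed cycle.*

*Proof.* Suppose that $\gamma$ is a free directed cycle, without repeated vertices. The lines of its edges form a cycle in the quiver of $A$. This cycle has no repeated vertices, because $\gamma$ does not use both members of a forbidden pair.

For $\lambda\in\Bbbk^\times$, put $\Bbbk$ at each vertex of this cycle and zero elsewhere. Let one chosen arrow of the cycle act by $\lambda$, its other arrows by $1$, and all remaining arrows by zero. No relation has both its arrows on the cycle, so this defines an $A$-module $M_\lambda$. It is a brick by Section 2.1.

The product of the scalars around the cycle, with inverses for arrows traversed backwards, is invariant under isomorphism. Hence the modules $M_\lambda$ are pairwise non-isomorphic, and $A$ is τ-tilting infinite.

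Conversely, suppose that there is no free directed cycle. Let $\varepsilon$ be a choice of one edge from each forbidden pair. At the node of each pair, factor out the two arrows on the line of the chosen edge. Denote the resulting string algebra by $A_\varepsilon$. By Lemma 3.2, every brick of $A$ is a module over some $A_\varepsilon$.

Suppose that $A_\varepsilon$ has a band. By Lemma 3.4(2), this band follows a closed directed walk in $D$, up to reversal, and traverses the whole line of every edge on that walk. The walk therefore avoids all edges chosen by $\varepsilon$. Any directed cycle contained in it is free, contrary to our assumption.

Thus every $A_\varepsilon$ is representation-finite. There are finitely many choices $\varepsilon$, so $A$ has finitely many bricks. ∎

**Example 3.6.** Let $D$ be a directed cycle with two edges $e,f$. If $\mathcal P$ is empty, the algebra is hereditary of type $\widetilde{\mathbb A}$. If $\mathcal P=\{\{e,f\}\}$, one source and one sink of such a quiver are identified. This algebra still has a band, but it is τ-tilting finite. Examples of this kind occur in [Mo].

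### 3.3. The lower bound

**Theorem 3.7.** *Deciding τ-tilting finiteness of string algebras is coNP-complete. It is coNP-hard for representation-infinite quadratic string algebras whose quiver has no path of length three.*

*Under the Exponential Time Hypothesis, even this restricted problem cannot be solved in time $2^{o(n)}$ times a polynomial in the input size, where $n$ is the number of vertices.*

*Proof.* Membership in coNP is Proposition 3.1. For hardness, start with a 3-SAT formula with $m$ clauses, each written with three literal occurrences.

We first apply the standard replacement from [To]. If a variable occurs $r\geq2$ times, replace its occurrences by new variables $x_1,\dots,x_r$, and add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $r$. The resulting formula $F$ is satisfiable exactly when the original formula is. It has $O(m)$ clauses, each of size two or three, and every variable occurs at most three times.

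For the $j$-th clause, construct a directed graph with entrance $u_j$ and exit $v_j$.

- For a clause of size two, take two parallel edges $u_j\to v_j$, labelled by its two literals.
- For a clause of size three, take an edge $u_j\to v_j$ labelled by the first literal. Add unlabelled edges $u_j\to u'_j$ and $v'_j\to v_j$. Add two parallel edges $u'_j\to v'_j$ labelled by the remaining literals.

Join these graphs cyclically by edges $v_j\to u_{j+1}$, and call the result $D$. Every vertex is a switch. Let $\mathcal P$ consist of all pairs of edges labelled by complementary literals.

A directed cycle in $D$ passes through every clause and selects exactly one of its literal occurrences. Every such selection occurs. The cycle is free exactly when the selected literals can be true simultaneously. Thus $D$ has a free directed cycle if and only if $F$ is satisfiable. Proposition 3.5 gives

$$
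A(D,\mathcal P)\text{ is τ-tilting finite}
\quad\Longleftrightarrow\quad
F\text{ is unsatisfiable}.
$$

By Lemma 3.4, the algebra belongs to the stated class. This proves coNP-hardness.

Finally, $D$ has $O(m)$ vertices and edges, and each variable contributes at most two forbidden pairs. By (3.1), the algebra has $O(m)$ vertices. An algorithm with the stated running time would therefore solve 3-SAT in time $2^{o(m)}$. ∎

Theorem 1.1 follows from Theorem 3.7 and Proposition 3.1.

## 4. Counting bricks

For a τ-tilting finite algebra $A$, let $b(A)$ be the number of isomorphism classes of bricks. We now use tracks without directed cycles, whose algebras are representation-finite by Lemma 3.4.

**Lemma 4.1.** *Let $(D,\mathcal P)$ be a track without directed cycles. Let $s$ and $t$ be vertices of types $(0,1)$ and $(1,0)$, and put $A=A(D,\mathcal P)$. The number of free directed paths from $s$ to $t$ is*

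$$
b(A)-b(A/\langle e_s\rangle)-b(A/\langle e_t\rangle)+b(A/\langle e_s,e_t\rangle), \tag{4.1}
$$

*where $e_s,e_t$ are the corresponding idempotents.*

*Proof.* By inclusion–exclusion, (4.1) counts the bricks $M$ with $M_s\ne0$ and $M_t\ne0$.

Every indecomposable $A$-module is a string module. Each of $s,t$ is incident with just one arrow, so a string can visit it only at an end. By Lemma 3.4(2), the indecomposables supported at both vertices correspond to the directed paths from $s$ to $t$. Different paths give non-isomorphic modules, since they have different supports.

If the path is free, its string visits each vertex of the quiver at most once, so its module is a brick. If the path contains a forbidden pair, then at the corresponding node both an incoming and an outgoing arrow act non-trivially. Its module is not a brick, by Lemma 3.2. ∎

**Theorem 4.2.** *Computing $b(A)$ for representation-finite quadratic string algebras is #P-complete under polynomial-time Turing reductions. Hardness holds even when the quiver has no path of length three.*

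*Proof.* In such an algebra no string repeats a letter. Otherwise, the part between two occurrences, including the first and excluding the second, would have all its powers strings. This would give infinitely many string modules. Hence all strings have length at most $2|Q_1|$.

We can therefore guess a string, choose the lexicographically smaller of it and its inverse, and test in polynomial time whether its module is a brick. This proves membership in #P.

For hardness, let $H$ be a simple graph with vertices $1,\dots,r$. Let $D$ be the directed graph

$$
s\longrightarrow u_1\rightrightarrows v_1\longrightarrow u_2
\rightrightarrows v_2\longrightarrow\cdots\longrightarrow
u_r\rightrightarrows v_r\longrightarrow t.
$$

Choose one of the two edges $u_i\to v_i$ and call it $y_i$. Declare $\{y_i,y_j\}$ forbidden exactly when $i$ and $j$ are adjacent in $H$.

A directed path from $s$ to $t$ is determined by the set of indices $i$ for which it uses $y_i$. It is free exactly when this set is independent in $H$. By Lemma 4.1, the number of independent sets of $H$ is determined by four values of $b$. All four algebras are representation-finite quadratic string algebras whose quivers have no path of length three. ∎

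Together with Proposition 2.1, this proves Theorem 1.2.

**Remark 4.3.** The strings of positive length of a quadratic string algebra are the directed walks in the graph whose vertices are letters and whose edges are the allowed successions. For a representation-finite algebra this graph is acyclic. Its paths, and hence the indecomposable modules, can be counted in polynomial time.

## 5. Silting-discreteness of graded gentle algebras

We first realize arbitrary winding numbers by small gentle algebras. The following family extends the four-vertex example in [CJSW, Section 4.1].

For $s\geq2$, let $B_s$ have vertices $1,\dots,2s$ and arrows

$$
\alpha_j,\beta_j\colon 2j-1\to2j\quad(1\le j\le s),
\qquad
\theta_j\colon2j\to2j+1\quad(1\le j<s).
$$

Impose the relations

$$
\beta_j\theta_j=0=\theta_j\beta_{j+1}\qquad(1\le j<s).
$$

The algebra is gentle. Its quiver has no oriented cycles, so it is homologically smooth and proper for every grading.

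**Lemma 5.1.** *Given integers $m_1,\dots,m_s$, grade $B_s$ by*

$$
|\alpha_j|=\min(0,m_j-2),\qquad
|\beta_j|=\min(0,2-m_j),\qquad
|\theta_j|=0.
$$

*Then $\operatorname{per}B_s$ is silting-discrete if and only if no subset $J\subseteq\{1,\dots,s\}$ satisfies $\sum_{j\in J}m_j=2$.*

*Proof.* The permitted threads are the arrows $\beta_j$ and the path

$$p=\alpha_1\theta_1\alpha_2\cdots\theta_{s-1}\alpha_s.$$

The forbidden threads are the arrows $\alpha_j$ and the path

$$f=\beta_1\theta_1\beta_2\cdots\theta_{s-1}\beta_s.$$

The cycles of threads are $(\beta_j,\alpha_j)$ for $1\le j\le s$, together with $(p,f)$. Denote the corresponding boundary components by $\partial_j$ and $\partial_0$.

There are $s+1$ boundary components, and $|Q_0|-|Q_1|=1-s$. Hence the genus is zero by (2.2). Formula (2.1) gives

$$
\omega(\partial_j)+2=|\alpha_j|-|\beta_j|+2=m_j
\qquad(1\le j\le s).
$$

The numbers $\omega(\partial)+2$ have total sum $4$. Thus a set of boundary components has sum $2$ if and only if its complement does. In Theorem 2.4, it is therefore enough to consider sets which omit $\partial_0$. ∎

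**Theorem 5.2.** *Deciding silting-discreteness of homologically smooth and proper graded gentle algebras, with binary degrees, is coNP-complete. Hardness holds for non-positively graded algebras whose quivers have no oriented cycles. With unary degrees, the problem can be solved in polynomial time.*

*Proof.* The threads, the genus and the integers $m_\partial$ can be computed in polynomial time from Section 2.3. By Theorem 2.4, failure of silting-discreteness is certified by positive genus or by a set of boundary components with sum $2$. Hence the problem belongs to coNP.

If the degrees are written in unary, then $\sum_\partial|m_\partial|$ is bounded by a polynomial in the input size. We can list all subset sums in polynomial time by adding the integers one at a time and discarding repeated values. This proves the last assertion.

For hardness, take an instance of SUBSET SUM, given by positive integers $a_1,\dots,a_r$ and a positive target $T$. Apply Lemma 5.1 with $s=r+1$ and

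$$
m_j=3a_j\quad(1\le j\le r),\qquad m_{r+1}=2-3T.
$$

Reduction modulo $3$ shows that a subset with sum $2$ must contain $r+1$. Such a subset exists exactly when some subset of the $a_j$ has sum $T$. Thus $\operatorname{per}B_{r+1}$ is silting-discrete if and only if the SUBSET SUM instance has no solution. The algebra and its grading have polynomial size. ∎

**Remark 5.3.** The lower bound in Theorem 3.7 applies to every class containing the algebras constructed there, including monomial algebras and algebras of global dimension at most two. We have no matching upper bound for those classes. The proof of Proposition 3.1 needs a bound on the dimension of an infinite family of bricks. For an arbitrary τ-tilting infinite algebra, even the existence of such a family is the second brick-Brauer–Thrall conjecture; see [MP2] for recent progress.
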